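\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{openproblem}{Open Problem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\title{Approximating the Euclidean Ball with Few Vertices:\\ An Elementary Proof of the Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gorodzha, Hoehner and Kur proved that the least number $N_\eps(d)$ of vertices of a polytope that approximates the Euclidean ball in $\R^d$ to relative volume error $\eps$ satisfies
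\[
 \log N_\eps(d)\asymp d\log\Bigl(1+\frac1{\eps\sqrt d}\Bigr)
\]
for $\eps$ below an absolute constant. We give a short proof of their theorem, including the origin-symmetric upper bound for every $\eps<1$ and the lower bound for errors close to one.

The upper bound is a single variance estimate, obtained from the Efron--Stein inequality and an integration by parts on the sphere. It needs no information about the distribution of the shape of a random facet. The lower bound moves a random point of a simplex along a random line, and does not use the Carbery--Wright inequality.
\end{abstract}

\section{Introduction}

How many points does it take to span a polytope that agrees with the Euclidean ball on $99\%$ of its volume? If the points must lie in the ball, the answer is $\exp(\Theta(d\log d))$ \cite{GRS}. If one counts facets in arbitrary position instead, it is $\exp(\Theta(d))$ \cite{Kur}. Gorodzha, Hoehner and Kur \cite{GHK} discovered that for vertices in arbitrary position it drops to $\exp(\Theta(\sqrt d))$. As a consequence they answered a question of De, Nadimpalli and Servedio \cite{DNS} on Gaussian approximation. This paper gives a simpler proof of their theorem.

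\paragraph{The approximation problem.}
Let $B_d$ be the Euclidean unit ball of $\R^d$. We use $|\cdot|$ for the volume of a set and for the Euclidean norm of a vector. The error of a polytope $P$ is
\[
 \Delta_d(P):=\frac{|P\triangle B_d|}{|B_d|},
\]
and $N_\eps(d)$ is the smallest number of vertices of a polytope with $\Delta_d(P)\le\eps$.

\paragraph{The upper bound.}
The polytope is the one used in \cite{GHK}: a dilate of the convex hull of random antipodal points on the sphere. There, the exact law of a random boundary point is derived from the spherical Blaschke--Petkantschin formula. One then needs moments and a lower tail for a volume-weighted random simplex, as well as tails and negative moments for the height of a facet. We replace all of this with a bound on the variance of $\rho^{d/2}$, where $\rho$ is the radial function in one fixed direction.

\paragraph{The lower bound.}
As in \cite{GHK}, we triangulate and show that caps around the vertex directions cover much of the sphere. The main step is that a large simplex cannot have most of its mass in a thin spherical shell. In \cite{GHK} this comes from an inequality for quadratic approximation, the central limit theorem for Greenwood's statistic, and the Carbery--Wright inequality \cite{CW}. We prove it directly, in a form that serves both small and large errors.

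\paragraph{Organization.}
Section~\ref{sec:results} contains the statements and Section~\ref{sec:ideas} an informal outline. The proofs are in Section~\ref{sec:proofs}, which can be read without the outline. Section~\ref{sec:prior} identifies the sources of the ideas, and Section~\ref{sec:remarks} describes the scope of the method.

\section{Main results}\label{sec:results}

Logarithms are natural. The first statement is \cite[Theorem~1]{GHK}.

\begin{theorem}[Gorodzha--Hoehner--Kur]\label{thm:main}
For some absolute constants $c,C,d_0>0$ and $\eps_0\in(0,1)$, the following hold whenever $d\ge d_0$ and $0<\eps<1$.
\begin{enumerate}
\item[(a)] $\log N_\eps(d)\le Cd\log\bigl(1+\frac1{\eps\sqrt d}\bigr)$, and an origin-symmetric polytope achieves this bound.
\item[(b)] If $\eps\le\eps_0$, then $\log N_\eps(d)\ge cd\log\bigl(1+\frac1{\eps\sqrt d}\bigr)$.
\item[(c)] If $d\ge4\log\frac8{1-\eps}$, then
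$\displaystyle\log N_\eps(d)\ge\frac{c\sqrt d}{\log(8/(1-\eps))}-\log\frac8{3(1-\eps)}$.
\end{enumerate}
Hence $N_\eps(d)=\exp(\Theta_\eps(\sqrt d))$ for each fixed $\eps\in(0,1)$.
\end{theorem}

We prove it in the following more explicit form.

\begin{theorem}\label{thm:explicit}
For some absolute constants $c_1\in(0,1)$ and $d_0$, the following hold whenever $d\ge3$ and $0<\eps<1$.
\begin{enumerate}
\item[(a)] Let $d\ge d_0$ and $\Lambda:=\bigl(1+\frac5{\eps\sqrt d}\bigr)^{(d-1)/2}$. Some origin-symmetric polytope with at most $2\lceil d^3\Lambda\log\Lambda\rceil\le\Lambda^2$ vertices has error at most $\eps$.
\item[(b)] If $\eps\le\frac1{100}$, then $N_\eps(d)\ge\frac13\bigl(1+\frac{c_1}{\eps\sqrt d}\bigr)^{(d-1)/2}$.
\item[(c)] If $a:=\log\frac8{1-\eps}$ and $d\ge4a$, then $N_\eps(d)\ge\frac{3(1-\eps)}8\bigl(1+\frac{c_1}{a\sqrt d}\bigr)^{(d-1)/2}$.
\end{enumerate}
\end{theorem}

Each part implies the same part of Theorem~\ref{thm:main}. For (a), use $1+5x\le(1+x)^5$, which gives $C=5$. For (b), use $1+c_1x\ge(1+x)^{c_1}$, and note that $N_\eps(d)^2\ge3N_\eps(d)$ because $N_\eps(d)\ge d+1$. For (c), use $\log(1+x)\ge x/2$ on $[0,1]$.

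\section{Proof ideas}\label{sec:ideas}

\subsection{A new vertex matters only in two caps}

Let $K$ be the convex hull of random points $\pm U_i$ on the sphere, and take enough of them that $K\supset hB_d$ with overwhelming probability. Put $\tau=\sqrt{1-h^2}/h$. Fix a direction, let $\rho$ be the radial function of $K$ in that direction, and let $F=\rho^{d/2}$.

Two observations control $F$. First, adding the pair $\pm U_i$ changes $F$ only if $U_i$ lies in one of two caps of height $h$. Functions supported in these caps satisfy a Poincar\'e inequality with constant about $\tau^2/d^2$, in place of the usual $1/d$. Second, the gradient of $F$ in $U_i$ has length at most $\frac d2\tau\lambda_iF$, where $\lambda_i$ is the barycentric weight of that vertex in the boundary point. The Efron--Stein inequality then gives
\[
 \Var F\lesssim\tau^4\,\E\Bigl[F^2\sum_i\lambda_i^2\Bigr].
\]
The exponent $d/2$ was chosen so that $F^2$ is the density of cone volume. Under cone volume the boundary point is uniform in its facet, so $\sum_i\lambda_i^2$ has mean $2/(d+1)$ whatever the shape of the facet. The error is therefore $O(\tau^2/\sqrt d)$, and we may take $\tau^2\asymp\eps\sqrt d$.

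\subsection{A line cannot stay in a thin shell}

Take a uniform point of a simplex with about $d$ vertices, lying at average distance $L$ from them. Changing every barycentric weight by a random relative amount of order $d^{-1/4}$ barely changes its distribution. Yet it moves the point along a line by about $d^{-3/4}L$. A line meets a shell $\{b\le|x|^2\le b+w\}$ in length at most $2\sqrt w$. So if the point is likely to be in the shell, then $L^2\lesssim d^{3/2}w$. For the boundary of a good approximant $w\asymp\eps/d$, so $L^2\lesssim\eps\sqrt d$. This places the direction of the point in a cap around a vertex direction.

\section{Full proofs}\label{sec:proofs}

\subsection{Background and notation}

Throughout, $d\ge3$ and $\sigma$ is the uniform probability measure on $\Sp$. For a cone $\Omega$ with apex $0$ we write $\sigma(\Omega)$ for $\sigma(\Omega\cap\Sp)$. We use four standard facts.

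\emph{Polar coordinates.} Let $P$ be a polytope with $0$ in its interior, and let $\rho_P(u)=\max\{r:ru\in P\}$. Then
\[
 \frac{|P|}{|B_d|}=\int\rho_P^d\,d\sigma,\qquad \Delta_d(P)=\int|\rho_P^d-1|\,d\sigma .
\]
The map $u\mapsto\rho_P(u)u$ carries $\rho_P^d\,d\sigma$ to the \emph{cone measure} on $\partial P$. The volume of a cone is proportional to the area of its base, so the cone measure is a constant multiple of area on each facet.

\emph{Uniform points in a simplex.} If $E_1,\dots,E_k$ are independent exponential variables of mean one, then $\lambda_i=E_i/\sum_jE_j$ are the barycentric coordinates of a uniform point in a simplex with $k$ vertices. They satisfy $\E\sum_i\lambda_i^2=2/(k+1)$.

\emph{Triangulations.} Every polytope has a triangulation that uses only its own vertices \cite[Section~4.3]{DRS}.

\emph{The Efron--Stein inequality} \cite[Theorem~3.1]{BLM}. Let $F,F_1,\dots,F_M$ be bounded functions of independent variables $U_1,\dots,U_M$, where $F_i$ does not depend on $U_i$. Then $\Var F\le\sum_i\E(F-F_i)^2$.

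\subsection{Two local inequalities}

The first lemma is for the upper bound and the second is for the lower bound.

\begin{lemma}\label{lem:cap}
Let $n\in\Sp$, $0<h<1$ and $\tau=\sqrt{1-h^2}/h$. If $f$ is Lipschitz on $\Sp$ and vanishes on the band $\{v:|\langle v,n\rangle|\le h\}$, then
\[
 \int f^2\,d\sigma\le\frac{4\tau^2}{(d-1)^2}\int|\nabla f|^2\,d\sigma .
\]
\end{lemma}

\begin{proof}
The function $z(v)=\langle v,n\rangle$ has spherical Laplacian $-(d-1)z$, and $|\nabla z|^2=1-z^2$. Integrate by parts against the Lipschitz function $\operatorname{sign}(z)f^2$. Since $|z|>h$ wherever $f\ne0$,
\[
 (d-1)h\int f^2\le(d-1)\int|z|f^2=2\int\operatorname{sign}(z)f\,\langle\nabla f,\nabla z\rangle
 \le2\sqrt{1-h^2}\,\|f\|_2\|\nabla f\|_2 .\qedhere
\]
\end{proof}

For a point $x$ with barycentric coordinates $\lambda_i$ in a simplex $S=\conv\{v_1,\dots,v_k\}\subset\R^d$, set
\[
 L(x):=\sum_i\lambda_i|v_i-x|.
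\]

\begin{lemma}\label{lem:simplex}
Let $X$ be uniform in $S$, let $I$ be an interval of length $w>0$, and let $C_1=5000$. Then
\[
 \Pr\bigl(|X|^2\in I\ \text{ and }\ L(X)\ge C_1k^{3/4}\sqrt w\,\bigr)\le\tfrac12 .
\]
\end{lemma}

\begin{proof}
Let $A\subset S$ be the set defined by the two conditions. Give $X$ the coordinates $\lambda_i=E_i/\sum_jE_j$. Independently, let $\xi_1,\dots,\xi_k$ be independent standard Gaussians conditioned on $|\xi_i|\le2k^{1/4}$, and let $T$ be uniform on $[-\eta,\eta]$, where $\eta=k^{-1/4}/4$. For $|t|\le\eta$ we have $|t\xi_i|\le\frac12$. Let $X_t\in S$ be the point whose coordinates are proportional to $(1+t\xi_i)E_i$. Explicitly,
\[
 X_t=X+\frac{t}{1+t\sum_i\lambda_i\xi_i}\,H,\qquad H:=\sum_i\xi_i\lambda_i(v_i-X).
\]

\emph{The law barely changes.}
Fix $t$. For $|\alpha|\le\frac12$, let $f_\alpha$ be the exponential density of mean $1+\alpha$. Direct integration gives $\int_0^\infty f_\alpha f_\beta/f_0=1/(1-\alpha\beta)$. The variable $(1+t\xi_1)E_1$ has density $p=\E f_{t\xi_1}$. Let $\xi'$ be an independent copy of $\xi_1$. Since $\xi_1$ is symmetric and $\E\xi_1^2\le1$,
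\[
 \int_0^\infty\frac{p^2}{f_0}=\E\frac1{1-t^2\xi_1\xi'}=\E\frac1{1-t^4\xi_1^2\xi'^2}\le1+2t^4\le1+\frac1{128k}.
\]
This integral multiplies over the $k$ independent coordinates. By Cauchy--Schwarz, the total variation distance between $((1+t\xi_i)E_i)_{i\le k}$ and $(E_i)_{i\le k}$ is at most $\frac12(e^{1/128}-1)^{1/2}<\frac1{10}$. Averaging over $t$ gives
\begin{equation}\label{eq:tv}
 \Pr(X\in A)\le\Pr(X_T\in A)+\tfrac1{10}.
\end{equation}

\emph{A fast point leaves the shell.}
Along any line, $|x|^2$ equals $z^2$ plus a constant, for a suitable arclength parameter $z$. So the line meets $\{|x|^2\in I\}$ in length at most $2\sqrt w$. Given $(E_i,\xi_i)_{i\le k}$, the point $X_t$ moves monotonically along a line, with speed $|H|(1+t\sum_i\lambda_i\xi_i)^{-2}\ge\frac49|H|$. The conditional probability that $|X_T|^2\in I$ is therefore at most $9k^{1/4}\sqrt w/|H|$. With $r:=45k^{1/4}\sqrt w$,
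\begin{equation}\label{eq:fast}
 \Pr(X_T\in A,\ |H|>r)\le\tfrac15 .
\end{equation}

\emph{A point with large $L$ is rarely slow.}
Fix $X$. If the $\xi_i$ were not conditioned, $H$ would be a centered Gaussian vector. Its covariance $\Sigma$ would satisfy $\tr\Sigma=\sum_i\lambda_i^2|v_i-X|^2\ge L(X)^2/k$, and the probability of $|H|\le r$ would be at most
\[
 \sqrt e\;\E e^{-|H|^2/(2r^2)}=\sqrt e\,\det(\mathrm{Id}+\Sigma/r^2)^{-1/2}\le\frac{\sqrt e\,r}{\sqrt{\tr\Sigma}} .
\]
By the fourth moment and a union bound, the conditioning event has probability at least $1-\frac3{16}$. Hence
\[
 \Pr(|H|\le r\mid X)\le\frac{3r\sqrt k}{L(X)}=\frac{135\,k^{3/4}\sqrt w}{L(X)}.
\]
The coordinates $\lambda_i'$ of $X_T$ are at most $3\lambda_i$, and $|X_T-X|\le\sum_i\lambda_i'|v_i-X|$. So $L(X_T)\le2\sum_i\lambda'_i|v_i-X|\le6L(X)$. Thus $X_T\in A$ forces $L(X)\ge C_1k^{3/4}\sqrt w/6$, and
\begin{equation}\label{eq:slow}
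 \Pr(X_T\in A,\ |H|\le r)\le810/C_1<\tfrac15 .
\end{equation}
The lemma follows by adding \eqref{eq:tv}, \eqref{eq:fast} and \eqref{eq:slow}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:explicit}}

\subsubsection{The random construction}

Let $U_1,\dots,U_M$ be independent and uniform on $\Sp$, with $M>d$. Put
\[
 K=\conv\{\pm U_j:j\le M\},\qquad K_i=\conv\{\pm U_j:j\ne i\},\qquad R^d=\E|K|/|B_d| .
\]

\begin{proposition}\label{prop:upper}
Let $0<h<1$, $\tau=\sqrt{1-h^2}/h$ and $q=\Pr(hB_d\not\subset K_1)$. Then
\[
 \E\Delta_d(R^{-1}K)\le2\Bigl(\frac{4\tau^4}d+\frac{Mq}{R^d}\Bigr)^{1/2}.
\]
\end{proposition}

\begin{proof}
Fix $u\in\Sp$ and write $\rho=\rho_K(u)$, $F=\rho^{d/2}$ and $F_i=\rho_{K_i}(u)^{d/2}$, so that $0\le F_i\le F\le1$. By rotation invariance $\E F^2=R^d$. With $Z=F/R^{d/2}$ we have $\E Z^2=1$, and rotation invariance and Cauchy--Schwarz give
\[
 \E\Delta_d(R^{-1}K)=\E|Z^2-1|\le\|Z-1\|_2\,\|Z+1\|_2=2\sqrt{1-(\E Z)^2}=2\sqrt{\Var F/R^d}.
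\]
It remains to show that $\Var F\le4\tau^4R^d/d+Mq$.

Almost surely, any $d$ of the vectors $u,U_1,\dots,U_M$ are linearly independent, and no hyperplane contains $d+1$ points $\pm U_j$ with distinct indices. Then every facet of $K$ is a simplex, and $\rho u$ is in the relative interior of one of them:
\begin{equation}\label{eq:bary}
 \rho u=\sum_{j\in J}\lambda_js_jU_j,\qquad |J|=d,\quad s_j=\pm1,\quad\lambda_j>0,\quad\sum_{j\in J}\lambda_j=1 .
\end{equation}
Set $\lambda_j=0$ for $j\notin J$. Under small movements of the points, $J$ and the signs stay fixed, and $\rho$ and the $\lambda_j$ vary smoothly.

Now fix $i$, fix the points other than $U_i$, and suppose that $K_i\supset hB_d$. Regard $K=K(v)$ and $f=F-F_i$ as functions of $v=U_i$. The function $f$ is Lipschitz, because $K(v)\subset(1+|v-v'|/h)K(v')$.

\emph{Support.}
Take a hyperplane that supports $K_i$ at $\rho_{K_i}(u)u$, and let $n$ be its unit normal. Its distance from the origin is at least $h$. If $|\langle v,n\rangle|\le h$, it supports $K(v)$ as well, and so $f(v)=0$.

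\emph{Gradient.}
If $i\notin J$, then $\nabla f=0$. Otherwise define $y$ by $\langle y,s_jU_j\rangle=1$ for $j\in J$. Then $\langle y,u\rangle=1/\rho$, and $|y|\le1/h$ because $K\supset hB_d$. Move $U_i$ with velocity $z\perp U_i$, differentiate \eqref{eq:bary}, and take the inner product with $y$:
\[
 \frac{\dot\rho}\rho=\sum_{j\in J}\dot\lambda_j+\lambda_is_i\langle y,z\rangle=\lambda_is_i\langle y,z\rangle .
\]
The component of $y$ orthogonal to $U_i$ has length $\sqrt{|y|^2-1}\le\tau$. Hence $|\nabla f|\le\frac d2\tau\lambda_iF$ almost everywhere.

\emph{Variance.}
Apply Lemma~\ref{lem:cap} to $f$ when $K_i\supset hB_d$, and use $(F-F_i)^2\le1$ otherwise. The Efron--Stein inequality gives
\[
 \Var F\le\sum_i\E(F-F_i)^2\le\frac{d^2\tau^4}{(d-1)^2}\,\E\Bigl[\rho^d\sum_i\lambda_i^2\Bigr]+Mq .
\]
The last expectation does not depend on $u$, so we may average it over $u\in\Sp$. For fixed $K$, this integrates $\sum_i\lambda_i^2$ against the cone measure, which is uniform on each facet. The expectation therefore equals $2R^d/(d+1)$. Finally, $\frac{2d^2}{(d-1)^2(d+1)}\le\frac4d$ for $d\ge3$.
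\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}(a)]
Choose $h$ so that $\tau^2=\eps\sqrt d/5$. Then $\Lambda=(1-h^2)^{-(d-1)/2}$. Take $M=\lceil d^3\Lambda\log\Lambda\rceil$. For $d\ge d_0$ we have $\Lambda\ge e^{\sqrt d}$, uniformly in $\eps\in(0,1)$. Also $h^{-2}=1+\tau^2\le1+\sqrt d$ and $1/\eps\le\sqrt d\,\Lambda$. So, for large $d_0$, each of $2M$, $1/h$ and $1/\eps$ is at most $\Lambda^2$.

A cap has at least the area of its base, and $|B_d|\le2|B_{d-1}|$. Therefore
\[
 p:=\sigma\{v:|v_1|\ge h\}\ge\frac{2|B_{d-1}|(1-h^2)^{(d-1)/2}}{d|B_d|}\ge\frac1{d\Lambda}.
\]
If $hB_d\not\subset K_1$, then some facet hyperplane of $K_1$ is at distance less than $h$ from the origin. It is spanned by $d$ signed points, and the other $M-1-d\ge M/2$ points lie between it and its reflection in the origin. A union bound gives
\[
 q\le(2M)^d(1-p)^{M/2}\le\Lambda^{2d-d^2/2},
 \qquad\text{so}\qquad
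 \frac{Mq}{h^d\eps^2}\le\Lambda^{4d+6-d^2/2}\le\frac1{100}.
\]
In particular $q\le\frac12$, and $R^d\ge(1-q)h^d\ge h^d/2$. Proposition~\ref{prop:upper} now yields
\[
 \E\Delta_d(R^{-1}K)\le2\eps\Bigl(\frac4{25}+\frac1{50}\Bigr)^{1/2}<\eps .
\]
Some realization of $R^{-1}K$ has error at most $\eps$. It is origin-symmetric and has at most $2M$ vertices.
\end{proof}

\subsubsection{From simplices to spherical caps}

Set $C_2=6C_1^2$ and $c_1=1/(50C_2)$.

\begin{proposition}\label{prop:cones}
Let $P$ be a polytope with $N$ vertices, and let $I\subset[\frac12,\infty)$ be an interval of length $w>0$. There is a cone $\Omega$ with
\begin{equation}\label{eq:omega}
 \sigma(\Omega)\le N\Bigl(1+\frac1{C_2\,w\,d^{3/2}}\Bigr)^{-(d-1)/2}
\end{equation}
such that, in every simplex $S$ spanned by vertices of $P$, the set $\{x\in S\setminus\Omega:|x|^2\in I\}$ has at most half the measure of $S$.
\end{proposition}

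\begin{proof}
Let $s=(C_2wd^{3/2})^{1/2}$. Let $\Omega$ consist of the vectors that make an angle at most $\arctan s$ with some nonzero vertex of $P$. If $(g_1,g')$ is a standard Gaussian vector in $\R\times\R^{d-1}$, each vertex contributes at most
\[
 \Pr(g_1\ge|g'|/s)\le\E e^{-|g'|^2/(2s^2)}=(1+s^{-2})^{-(d-1)/2}
\]
to $\sigma(\Omega)$. This proves \eqref{eq:omega}.

Let $x\in S\setminus\Omega$ with $|x|^2\in I$. Every vertex $v$ of $S$ satisfies $|v-x|\ge\operatorname{dist}(v,\R x)\ge s\langle v,x\rangle/|x|$. Averaging with the barycentric coordinates of $x$ gives $L(x)\ge s|x|\ge s/\sqrt2$. Since $S$ has $k\le2d$ vertices, $s/\sqrt2\ge C_1k^{3/4}\sqrt w$. Now apply Lemma~\ref{lem:simplex}.
\end{proof}

\subsubsection{The lower bound for small errors}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}(b)]
Let $P$ have $N$ vertices and $\Delta_d(P)\le\eps\le\frac1{100}$. The origin is interior to $P$, since otherwise $P$ would miss half of the ball. By Markov's inequality, the set
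\[
 G=\{u\in\Sp:|\rho_P(u)^d-1|\le10\eps\}
\]
has $\sigma(G)\ge\frac9{10}$. On $G$ we have $\rho_P^d\ge\frac9{10}$ and, by the mean value theorem, $|\rho_P^2-1|\le25\eps/d$.

Take $\Omega$ from Proposition~\ref{prop:cones} with $I=[1-25\eps/d,\,1+25\eps/d]$, and triangulate each facet of $P$ using its own vertices. The cone measure is uniform on each of these simplices. So the boundary points with directions in $G\setminus\Omega$ carry at most half of it:
\[
 \frac9{10}\Bigl(\frac9{10}-\sigma(\Omega)\Bigr)\le\int_{G\setminus\Omega}\rho_P^d\,d\sigma\le\frac12\int\rho_P^d\,d\sigma\le\frac{1+\eps}2 .
\]
Hence $\sigma(\Omega)\ge\frac13$, and \eqref{eq:omega} with $w=50\eps/d$ gives the claim.
\end{proof}

\subsubsection{Errors close to one}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}(c)]
Let $P$ have $N$ vertices and $\Delta_d(P)\le\eps<1$, so that $P$ is full-dimensional. Take $\Omega$ from Proposition~\ref{prop:cones} with $I=[1-w,1]$ and $w=2a/d\le\frac12$, and triangulate $P$ using its own vertices. A point of $P\cap B_d$ has $|x|^2<1-w$, or lies in $\Omega$, or lies in the part of its simplex described in the proposition. As $(1-w)^{d/2}\le e^{-a}$,
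\[
 |P\cap B_d|\le e^{-a}|B_d|+\sigma(\Omega)|B_d|+\tfrac12|P| .
\]
It follows that
\[
 1-\eps\le1-\Delta_d(P)=\frac{2|P\cap B_d|-|P|}{|B_d|}\le\frac{1-\eps}4+2\sigma(\Omega).
\]
Hence $\sigma(\Omega)\ge\frac38(1-\eps)$, and \eqref{eq:omega} gives the claim.
\end{proof}

\section{Comparison with prior work}\label{sec:prior}

\paragraph{What is taken from the original proof.}
Theorem~\ref{thm:main} is due to Gorodzha, Hoehner and Kur, and we know of no earlier proof other than theirs. We use their random polytope, whose normalization by expected volume goes back to Ludwig, Sch\"utt and Werner \cite{LSW}. The weighting of facets by cone volume is also used in \cite{GHK}. So are the overall plan of the lower bound and the reduction to a shell for errors close to one. The new parts are the variance argument of Proposition~\ref{prop:upper} and the perturbation argument of Lemma~\ref{lem:simplex}.

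\paragraph{Variance of random polytopes.}
Reitzner \cite{Rei} brought the Efron--Stein inequality to random polytopes. The closest precedent for Proposition~\ref{prop:upper} is a result of Kur and Pathak \cite[Theorem~2]{KP}. They bound the relative variance of the norm induced by a symmetric Gaussian polytope in $\R^d$ with $M$ pairs by $C/(d\log^2(M/d))$, in a range where $M<\exp(d^c)$ with $c<1/6$. Their tool is a variant of Talagrand's $L^1$--$L^2$ inequality \cite{Tal}.

That inequality also motivated our argument, since it improves on the Poincar\'e inequality when each variable rarely matters. Here the improvement comes from Lemma~\ref{lem:cap}, which is the standard integration-by-parts bound for a Dirichlet eigenvalue. Working with $\rho^{d/2}$ lets us evaluate the resulting gradient term exactly and removes the need for tail estimates. Averaging over simplicial facets in barycentric coordinates is a familiar device; see Klartag and Kozma \cite{KK}.

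\paragraph{Anti-concentration by perturbation.}
Lemma~\ref{lem:simplex} follows a principle developed by Chatterjee \cite{Cha}: a quantity cannot concentrate if it is moved by a perturbation that is small in total variation. The second-moment computation behind \eqref{eq:tv} is Ingster's method for mixtures \cite{IS}.

\section{Remarks and open problems}\label{sec:remarks}

\begin{remark}
Theorem~\ref{thm:explicit}(b) also gives \cite[Theorem~2]{GHK}: for $d\ge3$, every polytope with at most $N$ vertices has $\Delta_d(P)\ge c\,d^{-1/2}N^{-2/(d-1)}$. If $\eps=\Delta_d(P)\le\frac1{100}$, this follows from $(3N)^{2/(d-1)}\ge c_1/(\eps\sqrt d)$. Otherwise it is trivial.
\end{remark}

\begin{remark}
The exact boundary law of \cite{GHK} gives finer information that our argument does not. It yields the limiting constant in their upper bound on the Laguerre--Delone number, and a vertex count without our factor $\log\Lambda$. Neither is needed for Theorem~\ref{thm:main}. We do not reprove their Laguerre--Delone estimates, or their results on facets and on the cube.
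\end{remark}

\begin{openproblem}
For fixed $\eps\in(0,1)$, does $d^{-1/2}\log N_\eps(d)$ converge as $d\to\infty$? By Theorem~\ref{thm:explicit}(a), its upper limit is at most $5/(2\eps)$.
\end{openproblem}

\section*{AI methodology statement}
The proofs and the text of this paper were produced by an AI system. The authors of \cite{GHK} were not involved.

\begin{thebibliography}{99}
\bibitem{BLM} S.~Boucheron, G.~Lugosi and P.~Massart, \emph{Concentration Inequalities}, Oxford University Press, 2013.
\bibitem{CW} A.~Carbery and J.~Wright, Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$, \emph{Math. Res. Lett.} 8 (2001).
\bibitem{Cha} S.~Chatterjee, A general method for lower bounds on fluctuations of random variables, \emph{Ann. Probab.} 47 (2019); arXiv:1706.04290.
\bibitem{DNS} A.~De, S.~Nadimpalli and R.~A.~Servedio, Gaussian approximation of convex sets by intersections of halfspaces, \emph{FOCS} 2024.
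\bibitem{DRS} J.~A.~De Loera, J.~Rambau and F.~Santos, \emph{Triangulations}, Springer, 2010.
\bibitem{GRS} Y.~Gordon, S.~Reisner and C.~Sch\"utt, Umbrellas and polytopal approximation of the Euclidean ball, \emph{J. Approx. Theory} 90 (1997).
\bibitem{GHK} Y.~Gorodzha, S.~Hoehner and G.~Kur, Approximating the Euclidean ball by polytopes: surprising rates in high dimensions, arXiv:2610.34651 (2026).
\bibitem{IS} Yu.~I.~Ingster and I.~A.~Suslina, \emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}, Springer, 2003.
\bibitem{KK} B.~Klartag and G.~Kozma, On the hyperplane conjecture for random convex sets, \emph{Israel J. Math.} 170 (2009).
\bibitem{Kur} G.~Kur, Approximation of the Euclidean ball by polytopes with a restricted number of facets, \emph{Studia Math.} 251 (2020); arXiv:1705.00210.
\bibitem{KP} G.~Kur and R.~Pathak, Minimum norm interpolation via the local theory of Banach spaces: the role of Gaussianity, arXiv:2607.07694 (2026).
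\bibitem{LSW} M.~Ludwig, C.~Sch\"utt and E.~Werner, Approximation of the Euclidean ball by polytopes, \emph{Studia Math.} 173 (2006).
\bibitem{Rei} M.~Reitzner, Random polytopes and the Efron--Stein jackknife inequality, \emph{Ann. Probab.} 31 (2003).
\bibitem{Tal} M.~Talagrand, On Russo's approximate zero-one law, \emph{Ann. Probab.} 22 (1994).
\end{thebibliography}

\end{document}
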